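\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\head}[1]{\medskip\noindent{\it #1}\par\smallskip\noindent}

\begin{document}

\begin{center}
{\bf\Large Langevin Processes with Power-Law Memory:\\[4pt] Relaxation from Statics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent
We study interacting systems coupled to a bath with memory $t^{-\alpha}$, $0<\alpha<1$. The Laplace transform of the correlation function of any observable is bounded from both sides by one static quantity, the overlap in a planted random field. The two bounds differ by a rescaling of time that does not depend on the number of variables. The lower bound needs no condition on the shape of the potential. The upper one needs a condition on the susceptibility that all convex potentials satisfy. We deduce that the lattice $\phi^4$ model in $d\geq5$, at weak coupling $g$, follows the Mittag-Leffler law with relative error $O(g)$, uniformly in time and up to the critical point. Its dynamic exponent is $z=2/\alpha$.
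}

\tableofcontents

\section{Introduction}

A slow environment exerts a retarded friction and a coloured noise on the system immersed in it~\cite{Zwanzig,Mori}. When the memory decays as a power law and the force is linear, correlations are given by the Mittag-Leffler function, a form used to describe the fluctuations of single proteins~\cite{Kou}. When the force is non-linear and the noise is white, the relaxation time follows from the spectrum of the Fokker-Planck operator. Both cases are presented in the lecture notes~\cite{notes}. Neither method applies when memory and non-linearity come together.

Several works address this situation. For the over-damped equation, convergence to the Gibbs-Boltzmann measure was proven for linear forces~\cite{LLL}, a unique limit was obtained for strongly convex potentials~\cite{LiLiu}, and double wells were explored numerically~\cite{Fang}. With inertia, ergodicity or uniqueness of the stationary state is known under various conditions on the bath~\cite{JP,GHMN,HMN}. For many-body systems, a perturbative renormalization group calculation~\cite{BCG} predicts the dynamic exponent $z=(2-\eta)/\alpha$ when $\alpha$ is below a threshold, which equals one in $d>4$. We have not found in the literature a rigorous determination of the correlation function, or of the relaxation time, that is uniform in the size of an interacting system and in the distance to its critical point.

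We provide such estimates here. The idea is that the modes of the bath which have not relaxed at time $t$ act on the system as a frozen random field of strength $t^{-\alpha}$. The main result, Eq.~(\ref{main}), turns this picture into two inequalities. It leads to a Mittag-Leffler law for non-linear systems, Eqs.~(\ref{MLlow}) and (\ref{MLup}), and to the critical slowing down of the $\phi^4$ model, Eqs.~(\ref{phiML}) and (\ref{phitau}).

Several ingredients are borrowed. The random field is Eldan's stochastic localization~\cite{Eldan,EM}, equivalent to the Polchinski flow~\cite{BBD}. The differential inequality for its conditional variance is standard~\cite{CE}. It has been used with white noise, in the over-damped~\cite{KP,KL,BD} and inertial~\cite{LiLu} cases. The use of correlation inequalities to control the flow of the $\phi^4$ model is due to Bauerschmidt and Dagallier~\cite{BD}. The physical picture is close to the quasi-equilibrium construction of Franz and Parisi~\cite{FP}. What we add is the identification of the bath with the localization process, and the resulting two-sided comparison of dynamics with statics.

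\section{Equilibrium}

In this Section we define the static quantities that will control the dynamics.

\subsection{Canonical setting}

The system is a vector $x\in\mathbb{R}^N$ in a smooth potential $V$, and we set $k_BT=1$. Throughout, $P_{\rm GB}\propto e^{-V}$ is normalizable and $|x|$ and $|\nabla V|$ have finite moments of all orders. Observables are square integrable functions of $x$. We write $\langle f\rangle$ for their averages and $\langle f;f'\rangle$ for connected correlations.

\subsection{A planted random field}

Add a mass $\kappa>0$ and a field $h\in\mathbb{R}^N$ to the potential,
\begin{equation}
P_{\kappa,h}(x)\propto e^{-V(x)-\kappa|x|^2/2+h\cdot x}\;.
\end{equation}
Draw $x$ from $P_{\rm GB}$, take an independent standard Brownian motion $W_\kappa$ in $\mathbb{R}^N$, and set
\begin{equation}
h_\kappa=\kappa x+W_\kappa\;.
\end{equation}
We call $\E$ the average over $x$ and $W$, and $\F_\kappa$ the history of $h$ up to $\kappa$. By Bayes' rule, the law of $x$ given $\F_\kappa$ is $P_{\kappa,h_\kappa}$. Its averages are written $\langle\cdots\rangle_\kappa$. The {\it overlap} of an observable is
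\begin{equation}
\boxed{\;q_f(\kappa)=\E\big[\langle f\rangle_\kappa^2\big]-\langle f\rangle^2\;}
\end{equation}
This is the Edwards-Anderson parameter of a random field problem. It increases from $q_f(0)=0$ to $q_f(\infty)=\langle f;f\rangle$, because $h_\kappa/\kappa\to x$.

The process $\tilde W_\kappa=h_\kappa-\int_0^\kappa\langle x\rangle_{\kappa'}d\kappa'$ is an $\F_\kappa$-Brownian motion, and $\langle f\rangle_\kappa$ is a martingale. It\^o's formula gives the known relations~\cite{EM,GSV}
\begin{equation}
d\langle f\rangle_\kappa=\psi_\kappa\cdot d\tilde W_\kappa\;,\qquad
\psi_\kappa=\langle f;x\rangle_\kappa\;,\qquad
q_f'(\kappa)=\E|\psi_\kappa|^2\;.
\label{psi}
\end{equation}
If $f$ is bounded, $q_f'$ is bounded and continuous. Indeed, $\langle fx\rangle_\kappa$ and $\langle x\rangle_\kappa$ are continuous martingales bounded in $L^2$, and $\langle f\rangle_\kappa$ is a bounded continuous one.

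\subsection{The susceptibility}

Let $\bar\chi(\kappa)$ be the supremum over $h$ of the largest eigenvalue of the covariance matrix of $P_{\kappa,h}$. For any square integrable random variable $u$, the Cauchy-Schwarz inequality gives
\begin{equation}
|\Cov(u,x|\F_\kappa)|^2\leq\bar\chi(\kappa)\,\Var(u|\F_\kappa)\;.
\label{CS}
\end{equation}
Our upper bounds use the following condition, in which $\alpha$ is the exponent of the bath.

\medskip\noindent
{\bf (H)} The Hessian of $V$ is bounded from below, and there are $b\geq0$ and $1\leq A<1/\alpha$ such that
\begin{equation}
\int_\kappa^{\kappa'}\bar\chi\;\leq\; b+A\ln\frac{\kappa'}{\kappa}\qquad\mbox{for all}\quad 0<\kappa<\kappa'\;.
\end{equation}
The value of the lower bound on the Hessian will not enter any estimate. Convex potentials satisfy (H) with $A=1$ and $b=0$, for all $N$ and all $\alpha<1$, since $\bar\chi\leq1/\kappa$ by the Brascamp-Lieb inequality~\cite{BGL}. A non-convex example is treated in Sect.~\ref{sec:phi4}.

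\section{The Langevin equation}

\subsection{Definition}

We consider the over-damped equation
\begin{equation}
\boxed{\;\int_0^tdt'\,\Gamma(t-t')\,\dot x(t')=-\nabla V(x(t))+\xi(t)\;}
\label{GLE}
\end{equation}
The noise is Gaussian, centred and independent of $x(0)$, with correlations $\delta_{ij}\Gamma(t-t')$. The unit of time is chosen so that
\begin{equation}
\Gamma(t)=\Gamma_{\rm E}(1+\alpha)\,|t|^{-\alpha}=\int_0^\infty d\kappa\;e^{-\lambda(\kappa)|t|}\;,\qquad\lambda(\kappa)=\kappa^{1/\alpha}\;,
\end{equation}
where $0<\alpha<1$ and $\Gamma_{\rm E}$ is Euler's function. Thus $\kappa$ is the total weight of the modes with rate below $\lambda(\kappa)$. Hats will denote Laplace transforms and $*$ convolutions in time. One has
\begin{equation}
\hat\Gamma(s)=\gamma\,s^{\alpha-1}\;,\qquad\gamma=\frac{\pi\alpha}{\sin\pi\alpha}\;.
\end{equation}
As in~\cite{LLL}, the precise meaning of Eq.~(\ref{GLE}) is its integrated form
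\begin{equation}
x(t)=x(0)-[\mu*\nabla V(x)](t)+\zeta(t)\;,\qquad\mu(t)=\frac{t^{\alpha-1}}{\gamma\,\Gamma_{\rm E}(\alpha)}\;.
\label{volterra}
\end{equation}
The components of $\zeta$ are independent fractional Brownian motions with variance $2\int_0^t\mu$. With $x(0)$ drawn from $P_{\rm GB}$, we define
\begin{equation}
C_{ff'}(t)=\Cov\big(f(x(t)),f'(x(0))\big)\;,\qquad C_f=C_{ff}\;.
\end{equation}

\subsection{Markov representation}
\label{sec:markov}

Power-law kernels can be approximated by sums of exponentials, each carried by an auxiliary variable~\cite{Kupferman,Goychuk}. For an integer $n\geq1$ we set
\[
\Omega=n\;,\qquad\Delta=2^{-n}\;,\qquad\kappa_a=a\Delta\;,\qquad\lambda_a=\lambda(\kappa_a)\;,\qquad\gamma_0=\frac{\Omega}{2\lambda(\Omega)}\;,
\]
with modes $a=1,\dots,\Omega/\Delta$. Consider
\begin{equation}
\begin{aligned}
\gamma_0\,dx&=\Big[-\nabla V(x)+\sum_a(y_a-\Delta x)\Big]dt+\sqrt{2\gamma_0}\;dB_0\;,\\
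dy_a&=-\lambda_a(y_a-\Delta x)\,dt+\sqrt{2\Delta\lambda_a}\;dB_a\;,
\end{aligned}
\label{markov}
\end{equation}
where the $B$'s are independent Brownian motions and $\Delta x$ is the product of the number $\Delta$ with $x$. This is a reversible diffusion in the potential $V(x)+\sum_a|y_a-\Delta x|^2/(2\Delta)$, and we start it in equilibrium. Then $x$ has law $P_{\rm GB}$ and, given $x$, the $y_a$ are independent Gaussians with mean $\Delta x$ and variance $\Delta$. We may therefore realize the equilibrium measure as
\begin{equation}
\boxed{\;y_a=h_{\kappa_a}-h_{\kappa_{a-1}}\;}
\label{ident}
\end{equation}
The bath, ordered from its slowest to its fastest mode, is the planted random field.

The Dirichlet form of (\ref{markov}) is
\begin{equation}
\D_n(u)=\gamma_0^{-1}\,\E|\nabla_xu|^2+\sum_a\Delta\lambda_a\,\E|\nabla_{y_a}u|^2\;.
\end{equation}
The process does not explode, the domain of $\D_n$ is the weighted Sobolev space $H^1$, and smooth compactly supported functions are dense in it~\cite{BGL}. The variational formula for the resolvent of its generator gives, for $s>0$,
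\begin{equation}
\hat C^{(n)}_f(s)=\sup_u\big\{2\Cov(f,u)-s\Var u-\D_n(u)\big\}\;,
\label{var}
\end{equation}
where $C_f^{(n)}$ is the correlation function of (\ref{markov}) and $u=u(x,y)$ runs over either class of functions.

In App.~\ref{app} we show that Eq.~(\ref{volterra}) has a unique global solution and that it is the limit in law of (\ref{markov}) as $n\to\infty$. Consequently $x(t)$ has law $P_{\rm GB}$ at all times, and $C_f^{(n)}(t)\to C_f(t)$ for bounded continuous $f$. Reversibility and the spectral theorem at finite $n$ imply, in the limit,
\begin{equation}
C_{ff'}=C_{f'f}\;,\qquad C_f(t)\geq0\;,\qquad C_f(t)\ \mbox{is non-increasing}\;.
\label{rev}
\end{equation}
These properties and the continuity in $t$ extend to all observables by density, since $|C_{ff'}|^2\leq\langle f;f\rangle\langle f';f'\rangle$.

\section{Correlations from overlaps}

\subsection{The two bounds}

For all $N$, all observables $f$ and all $s>0$,
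\begin{equation}
\boxed{\;\int_0^\infty\frac{dq_f(\kappa)}{s+\Theta\,\kappa^{1/\alpha}}\;\leq\;\hat C_f(s)\;\leq\;\int_0^\infty\frac{dq_f(\kappa)}{s+\theta\,\kappa^{1/\alpha}}\;}
\label{main}
\end{equation}
with
\begin{equation}
\Theta=\frac{4}{(1+\alpha)^2}\;,\qquad\theta=\big(1-\sqrt{\alpha A}\,\big)^2\,e^{-b/\sqrt{\alpha A}}\;.
\end{equation}
{\it The lower bound holds for every potential, and the upper bound holds under} (H).

We now prove Eq.~(\ref{main}). Its three members are non-negative quadratic forms in $f$, bounded by $\langle f;f\rangle/s$. It is therefore enough to treat a bounded continuous $f$, with $\langle f\rangle=0$.

\subsection{Derivation of the upper bound}

\head{Decomposition of a trial function}
Take $u(x,y)$ smooth with compact support, and fix $\kappa\in(\kappa_{a-1},\kappa_a)$. Given $\F_\kappa$, the variables $y_1,\dots,y_{a-1}$ are known, $x$ has law $P_{\kappa,h_\kappa}$, and the later increments of $W$ are independent of $x$. Moreover,
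\[
y_a=h_\kappa-h_{\kappa_{a-1}}+(\kappa_a-\kappa)\,x+W_{\kappa_a}-W_\kappa\;.
\]
Hence, for given $y_1,\dots,y_{a-1}$, the martingale $\E[u|\F_\kappa]$ is a smooth function of $(\kappa,h_\kappa)$. It depends on $h_\kappa$ through $y_a$ and through the law of $x$. By It\^o's formula its increment is $J_\kappa\cdot d\tilde W_\kappa$, where $J_\kappa$ is the gradient with respect to $h_\kappa$,
\begin{equation}
J_\kappa=\E[\nabla_{y_a}u|\F_\kappa]+\Cov(u,x|\F_\kappa)\;.
\label{J}
\end{equation}
For $\kappa>\Omega$ only the second term is present. Since $\F_\infty$ determines $u$,
\begin{equation}
v(\kappa)\equiv\E\Var(u|\F_\kappa)=\int_\kappa^\infty\E|J|^2\;,\qquad
\Cov(f,u)=\int_0^\infty\E[\psi\cdot J]\;.
\label{iso}
\end{equation}
In particular $\Var u=v(0)$.

\head{A bound on the Dirichlet form}
Let $\epsilon=\sqrt{\alpha A}<1$, and let $D(\kappa)=\E|\nabla_{y_a}u|^2$ on $(\kappa_{a-1},\kappa_a)$. Apply $|p+p'|^2\leq|p|^2/(1-\epsilon)+|p'|^2/\epsilon$ to Eq.~(\ref{J}) and use Eq.~(\ref{CS}). For $\kappa<\Omega$,
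\begin{equation}
-v'(\kappa)\leq\frac{D(\kappa)}{1-\epsilon}+\frac{\bar\chi(\kappa)}{\epsilon}\,v(\kappa)\;.
\end{equation}
Since $A/\epsilon=\epsilon/\alpha$, condition (H) bounds the integrating factor between $\kappa$ and $\kappa'$ by $e^{b/\epsilon}[\lambda(\kappa')/\lambda(\kappa)]^\epsilon$. Thus
\begin{equation}
e^{-b/\epsilon}\,v(\kappa)\leq\Big[\frac{\lambda(\Omega)}{\lambda(\kappa)}\Big]^\epsilon v(\Omega)+\frac1{1-\epsilon}\int_\kappa^\Omega d\kappa'\,\Big[\frac{\lambda(\kappa')}{\lambda(\kappa)}\Big]^\epsilon D(\kappa')\;.
\end{equation}
We integrate against $d\lambda(\kappa)$. As $\int_0^{\lambda'}(\lambda'/\lambda)^\epsilon d\lambda=\lambda'/(1-\epsilon)$ and $\theta=(1-\epsilon)^2e^{-b/\epsilon}$,
\begin{equation}
\theta\int_0^\Omega v(\kappa)\,d\lambda(\kappa)\leq\lambda(\Omega)\,v(\Omega)+\int_0^\Omega d\kappa\;\lambda(\kappa)D(\kappa)\;.
\label{weighted}
\end{equation}
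The last term is at most $\sum_a\Delta\lambda_a\E|\nabla_{y_a}u|^2$, because $\lambda$ is increasing.

For the boundary term, note that $\F_\Omega$ fixes all the $y_a$. For large $n$ the potential of $P_{\Omega,h}$ has Hessian at least $\Omega/2$. The Poincar\'e inequality for uniformly convex potentials~\cite{BGL} then gives
\[
\lambda(\Omega)\,v(\Omega)\leq\frac{2\lambda(\Omega)}{\Omega}\,\E|\nabla_xu|^2=\gamma_0^{-1}\,\E|\nabla_xu|^2\;.
\]
Exchanging the integrals on the left of (\ref{weighted}), we obtain
\begin{equation}
\D_n(u)\geq\theta\int_0^\infty d\kappa\;\lambda(\min(\kappa,\Omega))\;\E|J_\kappa|^2\;.
\label{key}
\end{equation}

\head{The variational problem}
With Eqs.~(\ref{iso}) and (\ref{key}), the functional in (\ref{var}) is at most
\[
\int_0^\infty d\kappa\;\E\Big\{2\psi_\kappa\cdot J_\kappa-\big[s+\theta\lambda(\min(\kappa,\Omega))\big]|J_\kappa|^2\Big\}
\leq\int_0^\infty\frac{q_f'(\kappa)\,d\kappa}{s+\theta\lambda(\min(\kappa,\Omega))}\;.
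\]
The upper bound follows by dominated convergence as $n\to\infty$.

\subsection{Derivation of the lower bound}

Let $w(\kappa)=1/[s+\Theta\lambda(\kappa)]$ and $w_a=w(\kappa_{a-1})-w(\kappa_a)>0$. In Eq.~(\ref{var}) we use
\begin{equation}
u_n=\sum_aw_a\,\langle f\rangle_{\kappa_a}\;.
\end{equation}
Each $\langle f\rangle_{\kappa_a}$ is a bounded smooth function of $h_{\kappa_a}=y_1+\dots+y_a$, with gradient $\psi_{\kappa_a}$. Hence $u_n$ belongs to $H^1$ and does not depend on $x$. Summation by parts shows that $u_n\to\int_0^\infty w\,d\langle f\rangle_\kappa$ in $L^2$, so that
\begin{equation}
\Cov(f,u_n)\to\int_0^\infty w\,dq_f\;,\qquad\Var u_n\to\int_0^\infty w^2\,dq_f\;.
\label{lim}
\end{equation}
Next, $\nabla_{y_a}u_n=\sum_{a'\geq a}w_{a'}\psi_{\kappa_{a'}}$. By the triangle inequality in $L^2$,
\[
\D_n(u_n)\leq\sum_a\Delta\lambda_a\Big[\sum_{a'\geq a}w_{a'}\sqrt{q_f'(\kappa_{a'})}\Big]^2
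\longrightarrow\int_0^\infty d\kappa\,\lambda(\kappa)\Big[\int_\kappa^\infty|w'|\sqrt{q_f'}\Big]^2\;.
\]
The sums converge because $q_f'$ is continuous and bounded. The bracket is then at most a constant times $w(\kappa_{a-1})$, and $\lambda w^2$ decays as $\kappa^{-1/\alpha}$, which is integrable at infinity.

Put $U=w\sqrt{q_f'}$. Since $|w'|\leq w/(\alpha\kappa)$, the last bracket is at most $\alpha^{-1}\int_1^\infty U(\sigma\kappa)\,d\sigma/\sigma$. In $L^2(\lambda(\kappa)d\kappa)$, the dilation $U(\kappa)\mapsto U(\sigma\kappa)$ multiplies norms by $\sigma^{-(1+\alpha)/(2\alpha)}$. Minkowski's inequality, as in the usual proof of Hardy's inequality, yields
\begin{equation}
\limsup_n\D_n(u_n)\leq\Big[\frac1\alpha\,\frac{2\alpha}{1+\alpha}\Big]^2\int_0^\infty\lambda U^2\,d\kappa=\Theta\int_0^\infty\lambda w^2\,dq_f\;.
\end{equation}
Together with Eqs.~(\ref{var}) and (\ref{lim}), this gives
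\[
\hat C_f(s)\geq\int_0^\infty\big[2w-(s+\Theta\lambda)w^2\big]\,dq_f=\int_0^\infty w\,dq_f\;,
\]
and completes the proof of Eq.~(\ref{main}).

\subsection{Properties}

Let $X>0$ be a random variable with ${\rm Prob}(X>\ell)=1/(1+\ell)$. Its moments of order $\pm\alpha$ equal $\gamma$, and all its moments of order between $-1$ and $1$ are finite. Equation~(\ref{main}) is equivalent to
\begin{equation}
\E_X\,q_f\big((sX/\Theta)^\alpha\big)\;\leq\;s\,\hat C_f(s)\;\leq\;\E_X\,q_f\big((sX/\theta)^\alpha\big)\;.
\label{mainX}
\end{equation}
By (\ref{rev}) we also have
\begin{equation}
(1-e^{-st})\,C_f(t)\leq s\,\hat C_f(s)\leq C_f(t)+st\,C_f(0)\;.
\label{taub}
\end{equation}
Taking $s=1/t$ we find, under (H),
\begin{equation}
C_f(t)\leq2\,\E_X\,q_f\big((X/\theta t)^\alpha\big)\;.
\label{time}
\end{equation}

\head{Relaxation time}
There is no exponential decay here, so we define
\[
S(t)=\sup_f\frac{C_f(t)}{C_f(0)}\;,\qquad\tau_{\rm eq}=\inf\{t:S(t)\leq1/2\}\;.
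\]
Equations~(\ref{psi}) and (\ref{CS}) imply $q_f'\leq\bar\chi\,C_f(0)$. If (H) holds and $\bar\chi(\kappa)\leq\chi_*$ for all $\kappa$, Eq.~(\ref{time}) gives
\begin{equation}
S(t)\leq2\gamma\,\chi_*\,(\theta t)^{-\alpha}\;.
\label{S}
\end{equation}
This also controls the approach to equilibrium. By (\ref{rev}) and the Cauchy-Schwarz inequality, $|C_{ff'}(t)|^2\leq S(t)^2C_f(0)C_{f'}(0)$. Choose for $f'$ the density of an initial law relative to $P_{\rm GB}$. The $L^2(P_{\rm GB})$ distance of this density from one is then reduced by a factor $S(t)$, at least, after time $t$.

\head{Quasi-equilibrium}
Suppose that $\bar\chi\leq A/\kappa$, that the Hessian is bounded from below, and that $\alpha A\leq1/4$. Then, for all $t>0$,
\begin{equation}
\boxed{\;\big|C_f(t)-q_f(t^{-\alpha})\big|\leq c\,A\,\alpha\ln(1/\alpha)\;C_f(0)\;}
\label{quasi}
\end{equation}
with $c$ a numerical constant. To see this, note that $\kappa q_f'\leq A\,C_f(0)$ and that $\theta$ and $\Theta$ lie in $[1/4,4]$. Both ends of (\ref{mainX}) are therefore within
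\[
A\alpha\,\big[\,|\ln st|+\ln4+\E_X|\ln X|\,\big]\,C_f(0)
\]
of $q_f(t^{-\alpha})$. It remains to take $s=1/(\alpha t)$ in the first inequality (\ref{taub}) and $s=\alpha/t$ in the second. The static overlap thus gives the exact correlation function as $\alpha\to0$, uniformly in the time, the observable and the number of variables.

\head{About the constants}
For $V=x^2/(2\chi)$ and $f=x$, one has $q_f=\kappa\chi^2/(1+\kappa\chi)$ and $s\hat C_f=\chi\gamma s^\alpha/(\gamma s^\alpha+1/\chi)$. The limit $s\to0$ of (\ref{mainX}) requires $\Theta\geq1$. The limit $s\to\infty$ requires $\theta\leq\gamma^{-2/\alpha}$, which behaves as $(1-\alpha)^2$ when $\alpha\to1$. Our $\Theta$ is always within a factor four of the best possible value. For convex potentials our $\theta$ is also within a factor four in the limit $\alpha\to1$.

\section{The Mittag-Leffler law}

Take a unit vector $e$, and define the collective coordinate and its variance
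\[
M=e\cdot(x-\langle x\rangle)\;,\qquad\chi=\langle M^2\rangle\;.
\]
A harmonic oscillator with the same variance would have the correlation $\chi E_\alpha(-t^\alpha/\gamma\chi)$. We show that, {\it for every potential and all times},
\begin{equation}
\boxed{\;C_M(t)\geq\chi\,E_\alpha\Big(-\frac{t^\alpha}{\gamma\chi}\Big)\;}
\label{MLlow}
\end{equation}
Conversely, suppose that the Hessian is bounded from below and that
\begin{equation}
\bar\chi(\kappa)\leq\frac{A}{\kappa+1/\chi}\qquad\mbox{for all }\kappa>0\;,\qquad1\leq A<1/\alpha\;.
\label{H2}
\end{equation}
This implies (H) with $b=0$. Then, {\it for all times},
\begin{equation}
\boxed{\;C_M(t)\leq\big[1+c\,(A-1)\big]\;\chi\,E_\alpha\Big(-\frac{t^\alpha}{\gamma\chi}\Big)\;}
\label{MLup}
\end{equation}
In this Section $c$ denotes constants that depend only on $\alpha$ and on a positive lower bound for $\theta$. We use that $E_\alpha(-t^\alpha)$ is completely monotone~\cite{Pollard}, and that~\cite{Simon}
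\begin{equation}
\frac1{1+\Gamma_{\rm E}(1-\alpha)\,\ell}\leq E_\alpha(-\ell)\leq\frac1{1+\ell/\Gamma_{\rm E}(1+\alpha)}\;,\qquad\ell\geq0\;.
\label{simon}
\end{equation}

\subsection{An exact identity}

Following Mori~\cite{Mori}, we remove from the force its projection on $M$,
\begin{equation}
Q=e\cdot\nabla V-M/\chi\;.
\end{equation}
Integration by parts gives $\langle Q\rangle=\langle QM\rangle=0$. Project Eq.~(\ref{volterra}) on $e$, multiply by $M$ or by $Q$ at time zero, and average. The noise drops out, and
\[
C_M=\chi-\mu*(C_M/\chi+C_{QM})\;,\qquad C_{MQ}=-\mu*(C_{MQ}/\chi+C_Q)\;.
\]
Let $\hat R(s)=1/(\gamma s^\alpha+1/\chi)$. The second equation gives $\hat C_{MQ}=-\hat R\,\hat C_Q$. Since $C_{QM}=C_{MQ}$, the first gives $\hat C_M=\chi\gamma s^{\alpha-1}\hat R+\hat R^2\hat C_Q$. In the time domain,
\begin{equation}
C_M(t)=\chi\,E_\alpha(-t^\alpha/\gamma\chi)+[R*R*C_Q](t)\;.
\label{mori}
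\end{equation}
Here $R=-\chi\,\partial_tE_\alpha(-t^\alpha/\gamma\chi)\geq0$ is the response of the harmonic oscillator. As $C_Q\geq0$, Eq.~(\ref{MLlow}) follows.

\medskip\noindent
{\bf Exercise 5.1} Show that equality in (\ref{MLlow}) at one positive time forces $Q=0$, so that $M$ is harmonic and decoupled from the other coordinates.

\subsection{The anharmonic correction}

\head{The overlap of $Q$}
Translate the origin so that $\langle x\rangle=0$, and put $p=\kappa+1/\chi$. Integration by parts in $P_{\kappa,h}$ gives
\[
\langle Q\rangle_\kappa=e\cdot h_\kappa-p\,\langle M\rangle_\kappa\;.
\]
The variable $e\cdot h_\kappa$ has variance $\kappa\chi p$, and its covariance with $\langle M\rangle_\kappa$ is $\kappa\chi$. With $m(\kappa)=\chi-q_M(\kappa)=\E\langle M;M\rangle_\kappa$, we find
\begin{equation}
q_Q=\kappa\chi p-2p\kappa\chi+p^2(\chi-m)=p\,(1-pm)\;.
\end{equation}
Equations~(\ref{psi}) and (\ref{CS}) give $-m'\leq\bar\chi m$. Under (\ref{H2}) this integrates to $m\geq\chi(1+\kappa\chi)^{-A}$. Hence $pm\geq(1+\kappa\chi)^{1-A}\geq1-(A-1)\ln(1+\kappa\chi)$, and
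\begin{equation}
q_Q(\kappa)\leq\frac{A-1}{\chi}\,(1+\kappa\chi)\ln(1+\kappa\chi)\;.
\label{qQ}
\end{equation}

\head{The correlation of $Q$}
We insert (\ref{qQ}) in (\ref{time}). Let $\tau=t/\chi^{1/\alpha}$ and $Y=(X/\theta)^\alpha$, so that $\kappa\chi=\tau^{-\alpha}Y$ there. We use
\[
(1+\ell)\ln(1+\ell)\leq\ell\,[1+\ln(1+\ell)]\;,\qquad\ln(1+\ell\ell')\leq\ln(1+\ell)+\ln(1+\ell')\;.
\]
The average of $Y[1+\ln(1+Y)]$ is finite because $\alpha<1$. Therefore
\begin{equation}
C_Q(t)\leq c\,\frac{A-1}{\chi}\,k(\tau)\;,\qquad k(\tau)=\tau^{-\alpha}\big[1+\ln(1+\tau^{-\alpha})\big]\;.
\end{equation}

\head{The convolution}
Write $R(t)\,dt=\chi\,\rho(\tau)\,d\tau$, with $\rho=-\partial_\tau E_\alpha(-\tau^\alpha/\gamma)$. The last term in (\ref{mori}) is at most $c\,(A-1)\,\chi\,[\rho*\rho*k](\tau)$.

The function $\rho$ is a decreasing probability density. Comparing it with its averages on $[0,\tau]$ and on $[\tau/2,\tau]$, and using (\ref{simon}), gives $\rho\leq c\min(\tau^{\alpha-1},\tau^{-1-\alpha})$. Thus $\rho*\rho$ is a probability density that obeys
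\[
[\rho*\rho](\tau)\leq c\,\tau^{2\alpha-1}\;,\qquad[\rho*\rho](\tau)\leq2\rho(\tau/2)\leq c\,\tau^{-1-\alpha}\;.
\]
For $\tau\leq1$ we have $k\leq c\,\tau^{-\beta}$ with a fixed $\beta$ between $\alpha$ and $\min(2\alpha,1)$. Then $\rho*\rho*k\leq c\,\tau^{2\alpha-\beta}\leq c$. For $\tau\geq1$ we split the integral at $\tau/2$. Since $k$ decreases,
\[
[\rho*\rho*k](\tau)\leq k(\tau/2)+c\,\tau^{-1-\alpha}\int_0^\tau k\;\leq\;c\,\tau^{-\alpha}\;.
\]
In both ranges $\rho*\rho*k\leq c\,E_\alpha(-\tau^\alpha/\gamma)$, by (\ref{simon}). This proves Eq.~(\ref{MLup}).

\section{Application to a field equation}
\label{sec:phi4}

\subsection{The Ginzburg-Landau model}

On a $d$-dimensional periodic lattice of even side $L\geq4$, take
\begin{equation}
V(\phi)=\frac12\sum_{\langle ij\rangle}(\phi_i-\phi_j)^2+\sum_i\Big(\frac r2\,\phi_i^2+\frac g4\,\phi_i^4\Big)\;,\qquad g>0\;.
\end{equation}
Its Hessian is at least $r$, and it is non-convex for $r<0$. Equation~(\ref{GLE}) is now model A with memory, the dynamics studied in~\cite{BCG}. With $G_{ij}=\langle\phi_i\phi_j\rangle$, we define
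\[
M=L^{-d/2}\sum_i\phi_i\;,\qquad\chi(r)=\langle M^2\rangle=\sum_jG_{0j}\;,\qquad\B(r)=\sum_jG_{0j}^2\;.
\]
We need four known static inequalities.
\begin{itemize}
\item[--] In any field $h$, uniform or not, $0\leq\langle\phi_i;\phi_j\rangle_h\leq G_{ij}$. This is the inequality of Ding, Song and Sun~\cite{DSS} combined with FKG. It is stated for the $\phi^4$ model in~\cite[Sect.~2]{BD}.
\item[--] $G_{ij}$ is non-increasing in $r$, by Griffiths' second inequality.
\item[--] The connected four-point function obeys the Lebowitz and skeleton inequalities~\cite{BFS},
\[
0\geq U_4(i,j,k,l)\geq-6g\sum_mG_{im}G_{jm}G_{km}G_{lm}\;.
\]
\item[--] For non-zero wave-vectors, the Fourier transform of $G$ is at most $1/\omega(k)$, with $\omega(k)=2\sum_{\nu=1}^d(1-\cos k_\nu)$~\cite{FSS}.
\end{itemize}

Differentiation gives $-\partial_r\chi=\chi^2+\frac12\sum_{j,k}U_4(0,j,k,k)$. The third item then yields
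\begin{equation}
1-3g\B\leq\partial_r(1/\chi)\leq1\;.
\label{diff}
\end{equation}
The norm of a symmetric matrix with non-negative entries is at most its largest row sum. The first item therefore gives $\bar\chi(\kappa)\leq\chi(r+\kappa)$. By the second, $\B(r+\kappa)\leq\B(r)$. If $3g\B(r)<1$, integration of (\ref{diff}) leads to
\begin{equation}
\bar\chi(\kappa)\leq\frac1{1/\chi+\kappa/A}\leq\min\Big(\chi,\frac{A}{\kappa+1/\chi}\Big)\;,\qquad A=\frac1{1-3g\B}\;,
\label{phichi}
\end{equation}
where $\chi$ and $\B$ are evaluated at $r$.

\subsection{The scaling function and the relaxation time}

Fix $\delta>0$ and assume the Ginzburg-type criterion
\begin{equation}
3g\B\leq1-\alpha-\delta\;.
\label{ginz}
\end{equation}
Then $\alpha A\leq\alpha/(\alpha+\delta)$ and $A-1\leq3g\B/\alpha$. Condition (\ref{H2}) holds, and $\theta$ is bounded from below in terms of $\alpha$ and $\delta$. Equations~(\ref{MLlow}) and (\ref{MLup}) give, for all $t\geq0$,
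\begin{equation}
\boxed{\;1\;\leq\;\frac{C_M(t)}{\chi\,E_\alpha(-t^\alpha/\gamma\chi)}\;\leq\;1+c(\alpha,\delta)\,g\B\;}
\label{phiML}
\end{equation}
The friction coefficient $\gamma$ in this formula is the bare one, while $\chi$ is the exact susceptibility of the interacting model.

For the relaxation time of the slowest observable, we bound $S(t)$ from below with (\ref{MLlow}) and (\ref{simon}). We bound it from above with (\ref{S}) and $\chi_*=\chi$. The outcome is
\begin{equation}
\boxed{\;\big[\Gamma_{\rm E}(1+\alpha)\,\chi\big]^{1/\alpha}\;\leq\;\tau_{\rm eq}\;\leq\;\theta^{-1}\,(4\gamma\chi)^{1/\alpha}\;}
\label{phitau}
\end{equation}
The constants in both results are independent of $d$, $L$ and $r$.

A single site behaves differently. For $f=\phi_0$, the first two items give $q_f'=\E\sum_j\langle\phi_0;\phi_j\rangle_\kappa^2\leq\B$. By (\ref{MLlow}) and (\ref{time}),
\begin{equation}
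G_{00}\,E_\alpha(-t^\alpha/\gamma G_{00})\leq C_{\phi_0}(t)\leq2\gamma\B\,(\theta t)^{-\alpha}\;.
\label{local}
\end{equation}
The susceptibility does not appear in these bounds.

\subsection{Critical slowing down}

Parseval's identity and the fourth item give
\[
\B\leq\frac{\chi^2}{L^d}+\frac1{L^d}\sum_{k\neq0}\frac1{\omega(k)^2}\;.
\]
In $d\geq5$ the last term converges, as $L\to\infty$, to the finite integral $I_d=(2\pi)^{-d}\int_{[-\pi,\pi]^d}d^dk\,\omega(k)^{-2}$. Take any $\alpha\in(0,1)$ and any coupling
\begin{equation}
g<\frac{1-\alpha}{3I_d}\;.
\label{weak}
\end{equation}
Let $\chi_\infty=\limsup_L\chi$, and let $r_c$ be the infimum of the $r$ for which $\chi_\infty$ is finite. This critical value is finite~\cite{FSS}. For every $r>r_c$, the criterion (\ref{ginz}) holds at large $L$ with $\delta=(1-\alpha-3gI_d)/2$, {\it which does not depend on $r$}. Equations~(\ref{phiML}), (\ref{phitau}) and (\ref{local}) therefore hold uniformly in the whole disordered phase.

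Integrating (\ref{diff}) from values of $r$ just below and just above $r_c$ recovers the classical mean-field bounds~\cite{Aizenman,Frohlich},
\[
1\leq(r-r_c)\,\chi_\infty\leq(1-3gI_d)^{-1}\;.
\]
Combining them with (\ref{phitau}), we conclude that
\begin{equation}
\boxed{\;\limsup_{L\to\infty}\tau_{\rm eq}\;\asymp\;\chi_\infty^{1/\alpha}\;\asymp\;(r-r_c)^{-1/\alpha}\;}
\end{equation}
where $\asymp$ means that the ratio lies between positive constants independent of $r$. In the usual notation $\chi\sim\xi_{\rm eq}^{2-\eta}$ and $\tau_{\rm eq}\sim\xi_{\rm eq}^z$, this is the relation $z=(2-\eta)/\alpha$ predicted in~\cite{BCG}. With the value $\eta=0$ above four dimensions, it reads $z=2/\alpha$.

\section{Concluding remarks}

Under (H), the Laplace-transformed correlation function of every observable is fixed by an equilibrium random field problem, up to a bounded rescaling of time. For the $\phi^4$ model in $d\geq5$, this gives the dynamic exponent exactly and the whole scaling function to relative accuracy $O(g)$.

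Some questions remain open. We expect the error in (\ref{phiML}) to vanish in the scaling limit $r\to r_c$ at fixed $g$, but we have not proven it. At the critical point in $d\leq4$, and for couplings beyond (\ref{weak}), we only obtain the lower bounds in (\ref{main}), (\ref{phiML}) and (\ref{phitau}). Inertia and a short-time cut-off of the kernel have not been included.

\appendix

\section{The limit of many modes}
\label{app}

\head{Elimination of the bath}
Call $x_n$ the first component of the stationary solution of (\ref{markov}). Solving the equation for $y_a$ gives
\[
y_a(t)-\Delta x_n(t)=\xi_a(t)-\Delta\int_0^te^{-\lambda_a(t-t')}\,dx_n(t')\;.
\]
The $\xi_a$ are independent stationary Ornstein-Uhlenbeck processes, independent of $x_n(0)$, with covariance $\Delta e^{-\lambda_a|t-t'|}$ per component. Thus $x_n$ solves a generalized Langevin equation with $\hat\Gamma_n(s)=\gamma_0+\sum_a\Delta/(s+\lambda_a)$. Inverting its linear part,
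\begin{equation}
x_n=x_n(0)-\mu_n*\nabla V(x_n)+\zeta_n\;,\qquad\hat\mu_n(s)=1/[s\hat\Gamma_n(s)]\;.
\label{voltn}
\end{equation}

The kernel $\mu_n$ is the response of $x$ to a force in the linear system (\ref{markov}) with $V=0$. That system has drift matrix $-\mathsf{M}\mathsf{K}$, with $\mathsf{M}$ positive diagonal and $\mathsf{K}$ symmetric non-negative. Hence $\mu_n(t)$ is a diagonal element of $\mathsf{M}^{1/2}\exp(-t\,\mathsf{M}^{1/2}\mathsf{K}\mathsf{M}^{1/2})\mathsf{M}^{1/2}$. It is positive and non-increasing.

The process $\zeta_n$ is centred, Gaussian and independent of $x_n(0)$. The double Laplace transform of its covariance, per component, is
\[
\hat\mu_n(s)\hat\mu_n(s')\,\frac{\hat\Gamma_n(s)+\hat\Gamma_n(s')}{s+s'}=\frac{\hat\mu_n(s)/s'+\hat\mu_n(s')/s}{s+s'}\;.
\]
This is the transform for a process with stationary increments and variance $2\int_0^t\mu_n$.

\head{Estimates on the kernel}
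As $n\to\infty$, $\gamma_0\to0$ and the Riemann sums converge, so that $\hat\Gamma_n(s)\to\gamma s^{\alpha-1}$. The continuity theorem for Laplace transforms gives $\int_0^t\mu_n\to\int_0^t\mu$. By monotonicity $\mu_n\to\mu$ pointwise, and by Scheff\'e's lemma also in $L^1(0,t)$ for every $t$.

Moreover, $\hat\Gamma_n(s)\geq s^{\alpha-1}/4$ for $s\geq1$. If $s\geq\lambda(\Omega)$, this follows from $\gamma_0=\lambda(\Omega)^{\alpha-1}/2$. If $1\leq s\leq\lambda(\Omega)$, the modes with $\lambda_a\leq s$ have total weight at least $s^\alpha/2$, and each has $s+\lambda_a\leq2s$. Consequently,
\begin{equation}
\int_0^t\mu_n\leq3\,\hat\mu_n(1/t)\leq12\,t^\alpha\qquad\mbox{for}\quad t\leq1\;.
\label{holder}
\end{equation}

\head{Convergence}
At each time $x_n$ has law $P_{\rm GB}$. All moments of $\nabla V(x_n(t))$ are therefore bounded uniformly in $n$ and $t$. Since $\mu_n$ is monotone,
\[
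\int_0^t|\mu_n(t'+\ell)-\mu_n(t')|\,dt'\leq\int_0^\ell\mu_n\;.
\]
By (\ref{holder}), the increments of the drift term in (\ref{voltn}) over a time $\ell\leq1$ are $O(\ell^\alpha)$ in every $L^p$. Those of $\zeta_n$ are $O(\ell^{\alpha/2})$. Kolmogorov's criterion shows that $(x_n,\zeta_n)$ is tight for uniform convergence on bounded time intervals.

The convolution in (\ref{voltn}) is continuous under this convergence and the $L^1$ convergence of $\mu_n$. Every limit point thus solves Eq.~(\ref{volterra}) for all times, with $\zeta$ the stated fractional Brownian motion, independent of $x(0)$. Continuous solutions are unique for given $x(0)$ and $\zeta$, by the Gronwall inequality for the weakly singular kernel $\mu$, because $\nabla V$ is locally Lipschitz. The limit point is therefore unique, and the whole sequence converges in law.

\end{document}
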